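# A short proof that small lattices are congruence lattices of finite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMeo proved that every lattice with at most seven elements, with one possible exception $L_7$, is the congruence lattice of a finite algebra. His proof goes through the catalogue of these lattices and depends on computer searches. We give a short, self-contained proof that needs neither. It counts atoms and coatoms, and then applies two general constructions and one four-element example. We also shorten the proof of DeMeo's theorem on groups that represent $L_7$.

## 1. Introduction

### 1.1 Motivation and problem statement

A lattice is *representable* if it is isomorphic to $\operatorname{Con}\mathbf A$ for a finite algebra $\mathbf A$. According to a recent preprint [8], some finite lattices are not representable, and representability is undecidable. The lower bound given there for the size of a counterexample rests on the main theorem of DeMeo's thesis.

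To state it, let $L_7$ be the lattice with elements $0,1,J_1,J_2,M_1,M_2,K$ in which the only comparabilities among the last five are
$$J_1<M_2,\qquad J_2<M_2,\qquad J_2<M_1 .$$

**Theorem 1.1** (DeMeo [1, Theorem 6.1.1]). *Every lattice with at most seven elements that is not isomorphic to $L_7$ is representable.*

Our proof comes from a dichotomy. If such a lattice has at most two coatoms, it is a smaller lattice with a chain attached. The case of at most two atoms is dual. Every other such lattice, apart from one example and its dual, consists of chains placed side by side between $0$ and $1$. Theorem 3.3 attaches a chain, and Theorem 2.4 places lattices side by side.

### 1.2 Universal algebra preliminaries

All algebras, groups and lattices are finite and nonempty. We write $\operatorname{Eq}(A)$ for the lattice of equivalence relations on $A$, with bounds $0_A$ and $1_A$. The principal ideal and filter of $b$ are $b^\downarrow$ and $b^\uparrow$. The proof of Theorem 1.1 assumes only three textbook facts of universal algebra (see [6]).

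1. Replacing the operations of an algebra by its unary polynomials does not change its congruences. We therefore take all algebras to be unary.
2. The congruences of $\mathbf A$ above $\alpha$ correspond to the congruences of $\mathbf A/\alpha$.
3. The congruences of the $G$-set $G/H$ are the relations $\{(xH,yH):x^{-1}y\in K\}$ with $H\le K\le G$. They form a lattice isomorphic to the subgroup interval $[H,G]$.

A lattice is *group representable* if it is isomorphic to such an interval, or equivalently to the congruence lattice of a transitive $G$-set.

### 1.3 Overview of known results

There are 53 lattices with exactly seven elements. In [1, §6.2], most are assigned to known closure theorems or to computer search, without individual details. Nine others are treated using searches in Sage and GAP, the overalgebra construction, filters and ideals, and duality. Explicit algebras are tabulated in [3]. The preprint [8] represents $L_7$ and quotes Theorem 1.1 for the other lattices.

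Several of our ingredients are known. Lemma 2.1 and its construction are due to Kurzweil [5] and Netter [7]. Lemma 2.2 is due to Snow [9], and its proof follows [1, §2.3]. Lemma 3.1 is folklore. We include proofs of all three.

We have not seen Theorems 2.4 and 3.3 elsewhere, but both have close precedents. Snow [9] treated parallel sums of two lattices. Attaching copies of an algebra at chosen points, as in Section 5, is Freese's overalgebra idea, developed by DeMeo [1, 2]. Letting a second algebra act on those points is proposed in [1, §7.4]. Theorem 3.3 generalizes the way two individual lattices are cut out of subgroup lattices in [1, §6.2].

## 2. Closure properties of the class of representable lattices

### 2.1 Lattice duals

**Lemma 2.1** (Kurzweil, Netter). *The dual of a representable lattice is representable.*

*Proof.* Let $\langle A,F\rangle$ be a unary algebra, $S$ a nonabelian simple group, and $D\le S^A$ the group of constant functions. For $\theta\in\operatorname{Eq}(A)$, let $S_\theta$ be the group of functions constant on each $\theta$-class. Then $\theta\subseteq\eta$ if and only if $S_\eta\le S_\theta$.

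We claim that every $K\in[D,S^A]$ has this form. Let
$$\theta=\{(a,b):x(a)=x(b)\text{ for all }x\in K\},$$
so that $K\le S_\theta$. Fix $a\in A$. For $b\notin a/\theta$, put $K_b=\{x\in K:x(b)=1\}$. Since $K$ contains $D$ and separates $a$ from $b$, the values of $K_b$ at $a$ form a nontrivial normal subgroup of $S$, hence all of $S$. As $S$ is perfect, the iterated commutator of $K$ with all these $K_b$ still takes every value at $a$. It is trivial outside $a/\theta$. The subgroups so obtained, as $a$ varies, generate $S_\theta$. This proves the claim.

Now give $S^A/D$ the left multiplications by $S^A$ and the maps $xD\mapsto(x\circ h)D$ for $h\in F$. These maps are well defined because $x\mapsto x\circ h$ is an endomorphism of $S^A$ fixing $D$. Such a map respects the equivalence belonging to $S_\theta$ exactly when $S_\theta\circ h\subseteq S_\theta$, that is, when $h$ respects $\theta$. The congruence lattice is therefore dual to $\operatorname{Con}\langle A,F\rangle$. ∎

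### 2.2 Union of a filter and an ideal

**Lemma 2.2** (Snow). *For $\alpha,\beta\in\operatorname{Con}\mathbf A$, the sublattice $\alpha^\uparrow\cup\beta^\downarrow$ is representable.*

*Proof.* Add as operations all maps $A\to A$ that are constant on each $\beta$-class and have image inside one $\alpha$-class. They respect every member of $\alpha^\uparrow\cup\beta^\downarrow$. Any pair outside $\beta$ can be sent to any pair in $\alpha$ by one of them. So a congruence of the new algebra that is not below $\beta$ is above $\alpha$. ∎

**Corollary 2.3.** *Adding a new top element preserves representability.*

*Proof.* Adjoin to $\mathbf A$ a point $\infty$ fixed by every operation. Apply Lemma 2.2, with $\alpha$ the full relation and $\beta$ the congruence with classes $A$ and $\{\infty\}$. ∎

### 2.3 Parallel sums

The *parallel sum* of a family of lattices is their disjoint union, with no comparabilities between different summands, together with a new bottom and a new top.

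**Theorem 2.4.** *If $q$ is a prime power, then the parallel sum of any $q+1$ representable lattices is representable.*

The proof, which uses no other result of this paper, is in Section 5.

## 3. Congruence lattices of group actions

### 3.1 Transitive $G$-sets

Let $X$ be a transitive $G$-set and $Y$ a transitive $H$-set. The *wreath product* is the transitive group on $X\times Y$ generated by $H$, acting on the second coordinate, and by $G$, acting on one fibre $X\times\{y\}$ at a time.

**Lemma 3.1.** *The congruences of this action are the relations $\theta\times0_Y$ with $\theta\in\operatorname{Con}X$, and $1_X\times\eta$ with $\eta\in\operatorname{Con}Y$. Hence gluing the top of one group representable lattice to the bottom of another gives a group representable lattice.*

*Proof.* These relations are clearly invariant. A congruence that never relates points of different fibres has the first form, since $H$ is transitive. Suppose a congruence relates $(x,y)$ to $(x',y')$ with $y\ne y'$. Moving only the fibre over $y$ shows that this fibre lies in one class. Then every fibre does, and the congruence has the second form. ∎

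**Lemma 3.2.** *Every lattice with at most five elements is group representable.*

*Proof.* Cut a nontrivial such lattice at the elements comparable with all others. Each piece is the two-element chain, the square, the diamond or the pentagon, so by Lemma 3.1 it suffices to treat these. The first three are the subgroup lattices of $C_2$, $C_6$ and $C_2\times C_2$.

For the pentagon, let $V=\mathbb F_3^2$ and $G=\mathrm{GL}(V)$, and let $B\le G$ be the stabilizer of a one-dimensional subspace $\ell$. The action of $G$ on the four such subspaces is doubly transitive. Thus $B$ is maximal and fixes only $\ell$ among them.

Suppose $B\le K\le V\rtimes G$. If $K$ contains $x\mapsto gx+v$, it contains the conjugate $x\mapsto gx-v$ by $-1\in B$. It then contains the translation by $-2v=v$, and hence $g$. Thus $K=U\rtimes K_0$, where $K_0\in\{B,G\}$ and $U$ is a $K_0$-invariant subspace. The interval $[B,V\rtimes G]$ is therefore the pentagon with sides
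$$B<\ell\rtimes B<V\rtimes B<V\rtimes G,\qquad B<G<V\rtimes G. \qquad ∎$$

*Remark.* A pentagon in the closely related group $V\rtimes\mathrm{SL}(V)$ is reported in [1, §6.2].

### 3.2 Attaching a chain

**Theorem 3.3.** *Let $L$ be a lattice and $b\in L$. Suppose that $b^\downarrow$ is group representable and that $L\setminus b^\downarrow$ is a chain $y_0<\dots<y_r$ with $r\ge1$. Then $L$ is representable.*

*Proof.* Identify $b^\downarrow$ with $\operatorname{Con}X$ for a transitive $G$-set $X$, and put $\mu_i=y_i\wedge b$. Then $\mu_0\le\dots\le\mu_r=1_X$. For $\theta\in b^\downarrow$ we have
$$\theta\le y_i\iff\theta\le\mu_i,\qquad\text{and}\qquad y_i\not\le\theta. \tag{3.1}$$

We first represent the chain. On $Y=(X/\mu_0)\times\{0,1,2\}^r$, define equivalences $0_Y=\nu_0<\dots<\nu_r=1_Y$ by
$$(x/\mu_0,s)\mathrel{\nu_i}(x'/\mu_0,s')\iff x\mathrel{\mu_i}x'\ \text{ and }\ s_j=s'_j\text{ for all }j>i .$$
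Let $\Gamma$ be the group of all permutations of $Y$ respecting every $\nu_i$. Since $X$ is transitive, the classes of any one $\nu_i$ have equal size. We can therefore write $Y$ as a product $Y_1\times\dots\times Y_r$ in which $\nu_i$ means agreement in the coordinates beyond the $i$th. Then $\Gamma$ contains the iterated wreath product of the groups $\operatorname{Sym}(Y_i)$. By Lemma 3.1, the $\Gamma$-set $Y$ is transitive and its congruences are exactly the $\nu_i$.

Each $g\in G$ acts on the factor $X/\mu_0$ and so gives an element $\bar g\in\Gamma$. The map $\iota:X\to Y$ defined by $\iota(x)=(x/\mu_0,0,\dots,0)$ satisfies
$$\iota(gx)=\bar g\,\iota(x),\qquad \iota^{-1}(\nu_i)=\mu_i .$$

Let $\mathbf C$ be the algebra on $\Gamma\times X$ with operations
$$f_{\delta,g}(\gamma,x)=(\delta\gamma\bar g^{-1},\,gx)\qquad(\delta\in\Gamma,\ g\in G).$$
The relation $\beta=0_\Gamma\times1_X$ is a congruence. The operations $f_{\delta,1}$ force every congruence below $\beta$ to have the form $0_\Gamma\times\theta$. Such a relation is a congruence exactly when $\theta\in\operatorname{Con}X$.

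The surjection $\pi:\Gamma\times X\to Y$ given by $\pi(\gamma,x)=\gamma\,\iota(x)$ satisfies $\pi f_{\delta,g}=\delta\pi$. So $\alpha=\ker\pi$ is a congruence, and the congruences above it are the relations $\pi^{-1}(\nu_i)$.

Since $\Gamma$ respects $\nu_i$,
$$0_\Gamma\times\theta\le\pi^{-1}(\nu_i)\iff\theta\le\iota^{-1}(\nu_i)=\mu_i .$$
Also $\alpha\not\le\beta$, because exchanging the values $1$ and $2$ of $s_1$ is a nonidentity element of $\Gamma$ that fixes every $\iota(x)$. Comparison with (3.1) gives $\alpha^\uparrow\cup\beta^\downarrow\cong L$, and Lemma 2.2 applies. ∎

## 4. Lattices with at most seven elements

### 4.1 Proof of Theorem 1.1

We need one example. Let $E$ be the congruence lattice of the set $\{1,2,3,4\}$ with the single operation $(1\,2)(3\,4)$. All four partitions below or equal to $|12|34|$ are congruences. Any other congruence contains one of the two-block congruences $|13|24|$ and $|14|23|$. Thus $E\setminus\{0,1\}$ consists of two atoms below a coatom, together with two further elements comparable with nothing else.

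Now let $|L|\le7$ and $L\not\cong L_7$. We use induction on $|L|$, the case $|L|\le2$ being trivial.

**Case 1: $L$ has at most two coatoms or at most two atoms.** By Lemma 2.1 we may assume the former. If there is one coatom, apply Corollary 2.3 to the smaller lattice $L\setminus\{1\}$.

Suppose there are two coatoms, $b$ and $c$. There are at most three elements besides $0,1,b,c$, and each lies below $b$ or $c$. After exchanging $b$ and $c$ if necessary, at most one of them is not below $b$. So $L\setminus b^\downarrow$ is a chain, either $c<1$ or $x<c<1$, and $|b^\downarrow|\le5$. Lemma 3.2 and Theorem 3.3 apply.

**Case 2: $L$ has at least three atoms and at least three coatoms.** Call an element *isolated* if it is both an atom and a coatom. Since $L\setminus\{0,1\}$ has at most five elements, one of them is isolated. Let $Q$ be the set of its non-isolated elements. Each member of $Q$ is comparable with another member of $Q$.

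- If exactly one element is isolated, then $Q$ consists of two atoms and two coatoms. The four atom–coatom pairs cannot all be comparable, since the two atoms have a join. Three comparable pairs would give $L_7$. So $Q$ consists of two unrelated two-element chains.
- If at least two elements are isolated, then $|Q|\le3$. Either $Q$ is empty or a chain, or $L$ is isomorphic to $E$ or its dual.

The lattice $E$ and its dual are representable by Lemma 2.1. In every other instance $L$ is a parallel sum of chains, one for each atom. Their number is $3$, $4$ or $5$, so it is $q+1$ for a prime power $q$. Chains are representable by Corollary 2.3, and Theorem 2.4 completes the proof. ∎

### 4.2 The exceptional seven element lattice

This subsection is not used for Theorem 1.1. We first reprove the companion theorem of [1]. As there, the tool is Dedekind's rule, but one symmetric argument replaces the separate cases for minimal normal subgroups.

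**Theorem 4.1** (DeMeo [1, Theorem 6.3.1]). *Suppose $[H,G]\cong L_7$ and $H$ is core-free in $G$. Then:*

1. *$G$ has a faithful primitive action;*
2. *$C_G(N)=1$ for every nontrivial normal subgroup $N$;*
3. *$G$ has no nontrivial abelian normal subgroup;*
4. *$G$ is not solvable;*
5. *$G$ has a unique minimal normal subgroup;*
6. *every proper subgroup in $[H,G]$ is core-free, except possibly one maximal subgroup.*

*Proof.* Name the intermediate subgroups as in Section 1.1, and let $N\ne1$ be normal in $G$. Then $NH\ne H$. If $NH=K$, Dedekind's rule gives
$$M_2=NJ_1\cap M_2=(N\cap M_2)J_1=J_1 .$$
If $NH=J_i$, it gives $M_2=NK\cap M_2=N(K\cap M_2)=J_i$. Both conclusions are false, so
$$NH\in\{M_1,M_2,G\}. \tag{4.1}$$
Hence $K$, $J_1$ and $J_2$ are core-free. The action on $G/K$ proves (1).

Suppose that nontrivial normal subgroups $N$ and $N'$ centralize each other. If $X\in[H,G]$ and $N'X=G$, then $N\cap X$ is normal in $G$. By (4.1), the subgroup $NH\cap X=(N\cap X)H$ is then neither $J_1$ nor $J_2$. But if $NH=N'H=M_i$, the choice $X=M_{3-i}$ produces $J_2$. Otherwise, by (4.1) and symmetry, we may assume $NH\ge M_2$ and $N'H\ge M_1$, and the choice $X=J_1$ produces $J_1$.

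This contradiction proves (2), since $C_G(N)$ is normal, and (3) and (4) follow. Normal subgroups with trivial intersection centralize each other, which gives (5). It also gives (6), because the cores of $M_1$ and $M_2$ intersect in the core of $J_2$, which is trivial. ∎

The next result is taken from [8]. We verify it by quoting Dickson's classification [4, Chapter XII] in the following form. Let $q=2^n$.

- Every subgroup of $\mathrm{SL}_2(q)$ has a normal Sylow $2$-subgroup, is dihedral, or is conjugate to $\mathrm{SL}_2(2^m)$ for some $m\mid n$.
- The normalizer in $\mathrm{SL}_2(q)$ of a subgroup of order $3$ is dihedral of order $2(q-1)$ or $2(q+1)$, whichever is divisible by $3$.

**Proposition 4.2** ([8]). *If $H=\mathrm{SL}_2(2)$ and $G=\mathrm{SL}_2(64)$, then $[H,G]\cong L_7$. Consequently, every lattice with at most seven elements is representable.*

*Proof.* No overgroup of $H\cong S_3$ has a normal Sylow $2$-subgroup. A dihedral overgroup lies in the normalizer $M_2$ of the subgroup of order $3$ in $H$. This normalizer is dihedral of order $126$. The only groups strictly between $H$ and $M_2$ are therefore $J_1$ of order $42$ and $J_2$ of order $18$.

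Suppose $H\le gSg^{-1}$, where $S=\mathrm{SL}_2(2^m)$ is the fixed group of a field automorphism $\sigma$. Then $\sigma$ fixes $H$ and $g^{-1}Hg$ pointwise, so $\sigma(g)g^{-1}$ centralizes $H$. As $H$ spans the matrix algebra, this element is scalar and hence is $1$. Thus $g\in S$.

The remaining proper overgroups are therefore $K=\mathrm{SL}_2(4)$ and $M_1=\mathrm{SL}_2(8)$, and $K\cap M_1=H$. The normalizer formula for $q=4$ and $q=8$ gives $K\cap M_2=H$ and $M_1\cap M_2=J_2$. So the interval is $L_7$. ∎

## 5. Expansions of finite algebras

We now prove Theorem 2.4. The $q+1$ summands will correspond to the $q+1$ directions of a plane.

### 5.1 The construction

Let $\mathbf A_0,\dots,\mathbf A_q$ be unary algebras with disjoint universes, and put $A=\bigcup A_i$. Extend each operation of $\mathbf A_i$ by the identity outside $A_i$, and let $F$ be the set of all these extensions.

Let $V=\mathbb F_q^2$, with one-dimensional subspaces $U_i=\mathbb F_qv_i$ for $0\le i\le q$. For a subspace $U$, write $\equiv_U$ for coordinatewise congruence modulo $U$ on any power of $V$. For $a\in A_i$, let $t_a\in V^A$ have entry $v_i$ at $a$ and entry $0$ elsewhere. For distinct $a,a'\in A$,
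$$t_a\equiv_{U_i}t_{a'}\iff a,a'\in A_i. \tag{5.1}$$

The universe of our algebra is $V^A$ with a copy of $V$ attached at each $t_a$:
$$C=(V^A\times\{0\})\ \cup\ \bigcup_{a\in A}(\{t_a\}\times V)\ \subseteq\ V^A\times V .$$
A *coordinate embedding* $e:V\to C$ is either a map $x\mapsto(t_a,x)$, or a map into $V^A\times\{0\}$ that puts $x$ in one coordinate of $V^A$ and constants in the others. The algebra $\mathbf C$ has three kinds of operations:

- **(a)** $c\mapsto e(\lambda p(c)+v)$, where $e$ is a coordinate embedding, $p:C\to V$ is any of the $|A|+1$ coordinate projections, $\lambda\in\mathbb F_q$ and $v\in V$;
- **(b)** $(w,x)\mapsto(w,\lambda x)$, where $\lambda\in\mathbb F_q\setminus\{0\}$;
- **(c)** $(w,x)\mapsto(\hat hw,x)$, where $h\in F$ and $(\hat hw)_b=\sum_{h(a)=b}w_a$.

Since $h$ maps each $A_i$ into itself, $\hat ht_a=t_{h(a)}$. Thus the operations (c) do map $C$ into $C$.

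### 5.2 Proof of Theorem 2.4

Say that $\Theta\in\operatorname{Eq}(C)$ has *type* $U$ if $\Theta\subseteq{\equiv_U}$ and $e^{-1}(\Theta)$ is congruence modulo $U$ for every coordinate embedding $e$. We impose the three kinds of operations in turn.

**Step 1.** *The operations (a) respect $\Theta$ if and only if $\Theta$ has a type.*

If $\Theta$ has type $U$, these operations send all of $\equiv_U$ into $\Theta$. Conversely, suppose they respect $\Theta$. For any coordinate embeddings $e,e'$ and any $\lambda,v$, one of them sends $e(x)$ to $e'(\lambda x+v)$ for all $x$. Hence $e^{-1}(\Theta)$ is independent of $e$ and invariant under all maps $x\mapsto\lambda x+v$. It is therefore congruence modulo a subspace $U$. The operations $c\mapsto e(p(c))$ now show that $\Theta\subseteq{\equiv_U}$.

**Step 2.** For $\theta\in\operatorname{Eq}(A_i)$, let $\Theta_{i,\theta}$ consist of the pairs $(w,x)\equiv_{U_i}(w',x')$ in $C$ such that
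$$w=w',\quad\text{or}\quad x\in U_i,\quad\text{or}\quad (w,w')=(t_a,t_{a'})\text{ with }a\mathrel\theta a'.$$
*The equivalences respected by (a) and (b) are exactly $0_C$, $1_C$ and the relations $\Theta_{i,\theta}$.*

By (5.1), $\Theta_{i,\theta}$ arises from $\equiv_{U_i}$ by splitting each class $\{t_a:a\in A_i\}\times(x+U_i)$ with $x\notin U_i$ according to $\theta$. So it is an equivalence of type $U_i$, and (b) respects it.

Conversely, let $\Theta$ have type $U$ and be respected by (b). Consider a pair $(w,x)\equiv_U(w',x')$. If $w=w'$, it belongs to $\Theta$ by the definition of type. If $x\in U$, then $x'\in U$ as well, and
$$(w,x)\mathrel\Theta(w,0)\mathrel\Theta(w',0)\mathrel\Theta(w',x'),$$
where the middle step changes one coordinate at a time. In particular, type $V$ forces $\Theta=1_C$. Type $0$ forces $\Theta=0_C$.

Let $U=U_i$. By (5.1), the pairs still undecided are
$$\bigl((t_a,x),(t_{a'},x')\bigr)\quad\text{with } a,a'\in A_i,\quad x\equiv_U x',\quad x\notin U .$$
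Fix $z\in V\setminus U$, and define $\theta\in\operatorname{Eq}(A_i)$ by letting $a\mathrel\theta a'$ mean $(t_a,z)\mathrel\Theta(t_{a'},z)$. Since $V/U$ is one-dimensional, $x$ and $x'$ are both congruent to $\lambda z$ for some $\lambda\ne0$. So the displayed pair lies in $\Theta$ exactly when $(t_a,\lambda z)\mathrel\Theta(t_{a'},\lambda z)$. By (b), this holds exactly when $a\mathrel\theta a'$. Thus $\Theta=\Theta_{i,\theta}$.

**Step 3.** *The operations (c) respect $\Theta_{i,\theta}$ if and only if $\theta\in\operatorname{Con}\mathbf A_i$.*

The operation belonging to $h$ respects $\equiv_{U_i}$, fixes the last coordinate, and sends $(t_a,x)$ to $(t_{h(a)},x)$. It therefore respects $\Theta_{i,\theta}$ exactly when $h|_{A_i}$ respects $\theta$.

So $\operatorname{Con}\mathbf C$ consists of $0_C$, $1_C$ and the $\Theta_{i,\theta}$ with $\theta\in\operatorname{Con}\mathbf A_i$. An inclusion of congruences implies an inclusion of their types. Hence $0_C<\Theta_{i,\theta}<1_C$, and $\Theta_{i,\theta}\le\Theta_{j,\eta}$ holds exactly when $i=j$ and $\theta\le\eta$. This is the parallel sum of the lattices $\operatorname{Con}\mathbf A_i$. ∎

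## 6. Open questions

We do not know the answers to the following.

1. Does Theorem 3.3 hold when $b^\downarrow$ is only assumed to be representable?
2. Suppose the parallel sum of $n$ one-element lattices is representable. Is every parallel sum of $n$ representable lattices then representable?
3. Is every lattice with eight elements representable?

## References

[1] W. DeMeo, *Congruence lattices of finite algebras*, Ph.D. thesis, University of Hawai‘i, 2012. arXiv:1204.4305.

[2] W. DeMeo, Expansions of finite algebras and their congruence lattices, *Algebra Universalis* 69 (2013), 257–278. arXiv:1205.1106.

[3] W. DeMeo, R. Freese and P. Jipsen, *Representing finite lattices as congruence lattices of finite algebras*, unpublished manuscript.

[4] L. E. Dickson, *Linear Groups with an Exposition of the Galois Field Theory*, Teubner, Leipzig, 1901.

[5] H. Kurzweil, Endliche Gruppen mit vielen Untergruppen, *J. Reine Angew. Math.* 356 (1985), 140–160.

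[6] R. McKenzie, G. McNulty and W. Taylor, *Algebras, Lattices, Varieties*, Vol. I, Wadsworth & Brooks/Cole, 1987.

[7] R. Netter, *Eine Bemerkung zu Kongruenzverbänden*, preprint, 1986.

[8] OpenAI, *Finite congruence lattices: characterization and undecidability*, preprint, 24 September 2026, github.com/openai/math.

[9] J. W. Snow, A constructive approach to the finite congruence lattice representation problem, *Algebra Universalis* 43 (2000), 279–293.
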